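\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\dxy}{\,\mathrm{d}x_1\mathrm{d}x_2}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\p}{\mathbf{p}}
\newcommand{\pw}[1]{^{\langle #1\rangle}}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Gradient continuity without regularization]
{Gradient continuity for an anisotropic equation in the plane, without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindqvist and Ricciotti obtained a logarithmic modulus of continuity for the gradient of solutions to the planar anisotropic equation with exponents $2\leq p_1\leq p_2<\infty$. We give a short proof, which works on the weak solution itself and needs two test functions. It uses no regularized equation, no elliptic regularity theory, no iteration, and no previously known gradient bound.
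\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\mathbb{R}^2$ be a bounded domain and let $\p=(p_1,p_2)$, where $2\leq p_1\leq p_2<\infty$. The variational integral
$$\iint_\Omega\left(\frac{|v_{x_1}|^{p_1}}{p_1}+\frac{|v_{x_2}|^{p_2}}{p_2}\right)\dxy$$
is finite on the space
$$W^{1,\p}(\Omega)=\left\{v\in W^{1,1}(\Omega)\;:\;v_{x_1}\in L^{p_1}(\Omega),\ v_{x_2}\in L^{p_2}(\Omega)\right\}.$$
By a \emph{solution} we mean a function $u\in W^{1,\p}(\Omega)$ that satisfies the Euler--Lagrange equation
\begin{equation}\label{equation}
\sum_{i=1}^2\iint_\Omega |u_{x_i}|^{p_i-2}u_{x_i}\,\phi_{x_i}\dxy=0,\qquad \phi\in C_0^\infty(\Omega).
\end{equation}

For $p_1=p_2$ this is the orthotropic equation, whose solutions were shown to be of class $C^1$ by P.~Bousquet and L.~Brasco \cite{BB}. P.~Lindqvist and D.~Ricciotti \cite{LR} found a much shorter argument, which gives a modulus of continuity and extends to two exponents. This note contains a simpler proof of their two theorems.

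\begin{theorem}[\cite{LR}]\label{Theorem1}
Every solution $u$ of \eqref{equation} with $p_1=p_2=p\geq2$ has a continuous gradient. For concentric disks with $0<r<R$ and $B_{2R}\subset\subset\Omega$,
$$\osc_{B_r}\nabla u\leq A(p)\left(\frac{1}{R^2\log(R/r)}\iint_{B_{2R}}|\nabla u|^p\dxy\right)^{\frac1p}.$$
\end{theorem}

The proof in \cite{LR} combines a maximum principle for the derivatives, taken from \cite{BB}, with a $W^{1,2}$ estimate and Lebesgue's integration over circles \cite{L}. We owe this plan to \cite{LR}. There the maximum principle comes from the differentiated equation. One must therefore solve regularized Dirichlet problems, know that their solutions are smooth, and prove that they converge. The smoothness is a substantial ingredient, since for $p>2$ the regularized equation still fails to be uniformly elliptic at large gradients. Its verification in \cite[Lemma 2.1]{K} uses a Lipschitz estimate from \cite{BB}, the De Giorgi--Nash theorem and Schauder's estimates.

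All this can be avoided by reading a difference quotient of $u$ in two ways. Up to a factor it is a \emph{difference of two solutions}, so it obeys the maximum principle. It is also an \emph{average of translates of the derivative}, so Jensen's inequality bounds its oscillation on a circle. The outcome is that
\begin{equation}\label{key}
\Big(\osc_{B_\rho}u_{x_\nu}\Big)^m\leq 2^{m-1}\int_{\partial B_\rho}\left|\nabla\big(|u_{x_\nu}|^{m-1}u_{x_\nu}\big)\right|\ds\qquad\text{for a.e. }\rho,
\end{equation}
for any $m\geq1$ such that $|u_{x_\nu}|^{m-1}u_{x_\nu}\in W^{1,1}_{loc}$. No continuity has to be known beforehand. Theorem \ref{Theorem1} comes from the choice $m=p/2$.

The same inequality settles the case of two exponents.

\begin{theorem}[\cite{LR}]\label{Theorem2}
Every solution $u$ of \eqref{equation} with $2\leq p_1<p_2$ has a continuous gradient. For concentric disks with $0<r<R$ and $B_{2R}\subset\subset\Omega$, and for $i=1,2$,
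$$\osc_{B_r}u_{x_i}\leq A(p_1,p_2)\left(\frac{1}{R^2\log(R/r)}\iint_{B_{2R}}\big(|\nabla u|^{p_1}+|\nabla u|^{p_2}\big)\dxy\right)^{\frac1{p_i}},$$
and the integral is finite.
\end{theorem}

The obstacle now is to show that $u_{x_1}\in L^{p_2}_{loc}$. For $p_2<p_1+2$ this is done in \cite{LR} by a second regularization and an iteration adapted from \cite{ELM}. For the other exponents \cite{LR} appeals to the Lipschitz theorem of Brasco, Leone, Pisante and Verde \cite{BLPV}, which rests on anisotropic Besov--Nikol'ski\u{\i} spaces and Moser's iteration. We differentiate only in the direction $x_2$, where there is no obstacle, and let the equation supply the $x_1$-derivative of $|u_{x_1}|^{p_1-2}u_{x_1}$. Then \eqref{key} with $m=p_1-1$ shows that $u_{x_1}$ is locally bounded. This takes a few lines, for all exponents at once (Proposition \ref{bounded}).

Later work has gone in other directions. Bousquet \cite{B}, for $1<p_1\leq p_2$, and Lacombe and Lamy \cite{LL}, for more general equations, study the $C^1$ regularity of solutions that are assumed to be Lipschitz. For one exponent the logarithmic modulus is not optimal. Katgi \cite{K} obtains the sharp class $C^{1,1/(p-1)}$ for $p>2$, using the regularization and the Lipschitz estimate mentioned above. Miao and Xiao \cite{MX} obtain $C^{1,\alpha}$, using Theorems \ref{Theorem1} and \ref{Theorem2}. We do not reprove these H\"older estimates.

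Two of our lemmas are standard. Lemma \ref{Caccioppoli} is Nirenberg's method of difference quotients; that it always applies in the direction of the largest exponent is pointed out in \cite[Section 1.3]{BLPV}. Lemma \ref{maximum} is the classical comparison of a solution with its translates. In \cite[Sections 2.2 and 3.2]{MX} this comparison gives the maximum principle for the derivatives, and then gradient bounds, for solutions already known to be $C^1$. Working on almost every circle with functions not known to be continuous is familiar from Manfredi's weakly monotone functions \cite{M}. What we believe to be new is the direct proof of \eqref{key} for weak solutions and its use in Proposition \ref{bounded}. Only the basic calculus of Sobolev functions is taken for granted below.

\section{Estimates for difference quotients}

\paragraph{\bf Notation.}
Throughout, $u$ is a solution and $C$ depends only on $p_1,p_2$. Disks in one formula have a common center. The oscillation is the essential one, with respect to area on disks and arc length on circles. For $m\geq1$ we abbreviate $t\pw{m}=|t|^{m-1}t$. This is a $C^1$ function of $t$, and
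\begin{equation}\label{power}
|b-a|^m\leq 2^{m-1}\big|b\pw{m}-a\pw{m}\big|,
\end{equation}
by the superadditivity of $t^m$ if $ab\geq0$ and by its convexity if $ab<0$. We put
$$V_i=u_{x_i}\pw{p_i/2}\in L^2(\Omega),\qquad i=1,2.$$

\medskip
\paragraph{\bf The linear equation.}
Fix a coordinate direction $e_\nu$ and $h>0$. In the set $\Omega_h=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>h\}$ define
$$\Delta_hf(x)=\frac{f(x+he_\nu)-f(x)}{h},\qquad M_hf(x)=\int_0^1f(x+the_\nu)\dt .$$
We shall work with the function
\begin{equation}\label{w}
w=\Delta_hu=M_hu_{x_\nu}.
\end{equation}
Since $u_{x_i}(x+he_\nu)=u_{x_i}(x)+hw_{x_i}(x)$, we have
$$\Delta_h\big(u_{x_i}\pw{p_i-1}\big)=a_iw_{x_i},\qquad\text{where}\quad a_i=(p_i-1)\int_0^1|u_{x_i}+thw_{x_i}|^{p_i-2}\dt .$$
Notice that $a_i\geq0$, and that $a_i>0$ wherever $w_{x_i}\neq0$. Subtracting \eqref{equation} from its translate gives
\begin{equation}\label{linear}
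\sum_i\iint_{\Omega_h}a_iw_{x_i}\phi_{x_i}\dxy=0.
\end{equation}
As $a_iw_{x_i}\in L^{p_i/(p_i-1)}(\Omega_h)$, mollification shows that every $\phi\in W^{1,\p}(\Omega_h)$ with compact support is admissible here.

\medskip
\paragraph{\bf The first test function.}

\begin{Lemma}\label{Caccioppoli}
Let $\nu\in\{1,2\}$ be such that $u_{x_\nu}\in L^{p_2}_{loc}(\Omega)$. Then the weak derivatives $(V_1)_{x_\nu}$ and $(V_2)_{x_\nu}$ belong to $L^2_{loc}(\Omega)$, and for $B_{2R}\subset\subset\Omega$
\begin{equation}\label{energy}
\sum_i\iint_{B_R}|(V_i)_{x_\nu}|^2\dxy\leq\frac{C}{R^2}\sum_i\iint_{B_{2R}}\big(|u_{x_i}|^{p_i}+|u_{x_\nu}|^{p_i}\big)\dxy .
\end{equation}
\end{Lemma}

\begin{proof}
Let $h<R/2$, and take $\xi\in C_0^\infty(B_{3R/2})$ with $\xi=1$ in $B_R$ and $|\nabla\xi|\leq3/R$. By \eqref{w} and Jensen's inequality,
\begin{equation}\label{average}
\iint_{B_{3R/2}}|w|^{p_i}\dxy\leq\iint_{B_{2R}}|u_{x_\nu}|^{p_i}\dxy<\infty,\qquad i=1,2.
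\end{equation}
Hence $\phi=\xi^2w$ is admissible in \eqref{linear}, and the Cauchy--Schwarz inequality gives
$$\sum_i\iint\xi^2a_iw_{x_i}^2\dxy\leq4\sum_i\iint\xi_{x_i}^2a_iw^2\dxy .$$
On the left we use
$$|\Delta_hV_i|^2=\frac{p_i^2}{4}\,w_{x_i}^2\left(\int_0^1|u_{x_i}+thw_{x_i}|^{\frac{p_i-2}{2}}\dt\right)^2\leq Ca_iw_{x_i}^2 .$$
On the right we use \eqref{average} and
$$a_iw^2\leq(p_i-1)\max\big\{|u_{x_i}|,\ |u_{x_i}(\cdot+he_\nu)|,\ |w|\big\}^{p_i}.$$
Thus $\sum_i\iint_{B_R}|\Delta_hV_i|^2\dxy$ is at most the right-hand side of \eqref{energy}. As $h\to0$, we have $\Delta_hV_i\to(V_i)_{x_\nu}$ in the sense of distributions, and the $L^2$ bound passes to the limit.
\end{proof}

\section{Oscillation of the derivatives}

Recall two properties of a function $f\in W^{1,1}(B_R)$. For almost every $\rho<R$, the restriction of $f$ to $\partial B_\rho$ is the trace of $f|_{B_\rho}$, and
\begin{equation}\label{circle}
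|f(x)-f(y)|\leq\int_{\partial B_\rho}|\nabla f|\ds<\infty\qquad\text{for a.e. }x,y\in\partial B_\rho .
\end{equation}
Both are clear for smooth functions. They follow in general because a sequence converging in $W^{1,1}(B_R)$ has a subsequence that converges, together with the gradients, in $L^1(\partial B_\rho)$ for almost every $\rho$.

The second test function gives the maximum principle for $w$.

\begin{Lemma}\label{maximum}
If $B_R\subset\subset\Omega_h$, then $\osc_{B_\rho}w\leq\osc_{\partial B_\rho}w$ for almost every $\rho<R$.
\end{Lemma}

\begin{proof}
Take a radius $\rho$ for which $w$ has the two properties above, and let $k$ be the essential supremum of $w$ on $\partial B_\rho$. Put $\phi=(w-k)^+$ in $B_\rho$ and $\phi=0$ elsewhere. Since $(w-k)^+$ has zero trace on $\partial B_\rho$, the function $\phi$ is admissible in \eqref{linear}, and
$$\sum_i\iint_{B_\rho\cap\{w>k\}}a_iw_{x_i}^2\dxy=0 .$$
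But $a_i>0$ wherever $w_{x_i}\neq0$. Hence $\nabla\phi=0$ almost everywhere, so that $\phi=0$ and $w\leq k$ in $B_\rho$. The same argument applies to $-w$.
\end{proof}

We now prove \eqref{key}.

\begin{Prop}\label{oscillation}
Suppose that $g=u_{x_\nu}\pw{m}\in W^{1,1}_{loc}(\Omega)$ for some $m\geq1$, and let $B_R\subset\subset\Omega$. Then, for almost every $\rho<R$,
$$\Big(\osc_{B_\rho}u_{x_\nu}\Big)^m\leq2^{m-1}\int_{\partial B_\rho}|\nabla g|\ds .$$
In particular, $u_{x_\nu}\in L^\infty_{loc}(\Omega)$.
\end{Prop}

\begin{proof}
Let $h$ be so small that $B_R\subset\subset\Omega_h$. We use Jensen's inequality in \eqref{w}, then \eqref{power}, and then \eqref{circle} for the translates $g(\cdot+the_\nu)$. By Fubini's theorem we get, for almost every $\rho<R$ and almost all $x,y\in\partial B_\rho$,
\begin{align*}
|w(x)-w(y)|^m&\leq\int_0^1|u_{x_\nu}(x+the_\nu)-u_{x_\nu}(y+the_\nu)|^m\dt\\
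&\leq2^{m-1}\int_0^1|g(x+the_\nu)-g(y+the_\nu)|\dt\\
&\leq2^{m-1}\int_{\partial B_\rho}M_h|\nabla g|\ds .
\end{align*}
Lemma \ref{maximum} carries this bound from the circle to the disk:
$$\Big(\osc_{B_\rho}M_hu_{x_\nu}\Big)^m\leq2^{m-1}\int_{\partial B_\rho}M_h|\nabla g|\ds\qquad\text{for a.e. }\rho<R.$$
As $h\to0$, we have $M_hu_{x_\nu}\to u_{x_\nu}$ and $M_h|\nabla g|\to|\nabla g|$ in $L^1(B_R)$. Along a suitable sequence, $M_hu_{x_\nu}$ converges almost everywhere and the integrals on the right converge for almost every $\rho$. The inequality passes to the limit, because the oscillation is lower semicontinuous under almost everywhere convergence.
\end{proof}

Integration with respect to the radius, as in Lebesgue's lemma, produces the logarithm.

\begin{cor}\label{logarithm}
If $V_i\in W^{1,2}_{loc}(\Omega)$, then $u_{x_i}$ has a continuous representative, and for $r<R$ and $B_R\subset\subset\Omega$
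\begin{equation}\label{log}
\Big(\osc_{B_r}u_{x_i}\Big)^{p_i}\log\frac Rr\leq2^{p_i-1}\pi\iint_{B_R}|\nabla V_i|^2\dxy .
\end{equation}
\end{cor}

\begin{proof}
Take $\nu=i$ and $m=p_i/2$ in Proposition \ref{oscillation} and square. By the Cauchy--Schwarz inequality,
$$\Big(\osc_{B_r}u_{x_i}\Big)^{p_i}\leq2^{p_i-2}\cdot2\pi\rho\int_{\partial B_\rho}|\nabla V_i|^2\ds\qquad\text{for a.e. }\rho\in(r,R).$$
Dividing by $\rho$ and integrating, we obtain \eqref{log}. Consequently $\osc_{B_r(x)}u_{x_i}\to0$ as $r\to0$, locally uniformly in $x$. The mean values of $u_{x_i}$ over $B_r(x)$, which are continuous in $x$, therefore converge locally uniformly. Their limit equals $u_{x_i}$ almost everywhere.
\end{proof}

\section{The case $p_1=p_2$}

\begin{proof}[Proof of Theorem \ref{Theorem1}]
Both derivatives of $u$ are in $L^p(\Omega)$, so Lemma \ref{Caccioppoli} applies with $\nu=1$ and with $\nu=2$. It gives $V_i\in W^{1,2}_{loc}(\Omega)$ and
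$$\iint_{B_R}|\nabla V_i|^2\dxy\leq\frac{C}{R^2}\iint_{B_{2R}}|\nabla u|^p\dxy,\qquad i=1,2.$$
The theorem now follows from Corollary \ref{logarithm}.
\end{proof}

\section{The case $p_1<p_2$}

Here Lemma \ref{Caccioppoli} is at first available only for $\nu=2$. That is enough to bound the other derivative.

\begin{Prop}\label{bounded}
For every solution, $u_{x_1}\in L^\infty_{loc}(\Omega)$.
\end{Prop}

\begin{proof}
Lemma \ref{Caccioppoli} with $\nu=2$ shows that $(V_i)_{x_2}\in L^2_{loc}(\Omega)$ for $i=1,2$. Write
$$\sigma_i=u_{x_i}\pw{p_i-1}=V_i\pw{\gamma_i},\qquad\gamma_i=2-\frac{2}{p_i}\in[1,2).$$
The chain rule, applied on almost every vertical line, gives
\begin{equation}\label{chain}
(\sigma_i)_{x_2}=\gamma_i|V_i|^{\gamma_i-1}(V_i)_{x_2}\in L^1_{loc}(\Omega),\qquad i=1,2,
\end{equation}
since $|V_i|^{\gamma_i-1}\leq1+|V_i|\in L^2(\Omega)$. Equation \eqref{equation} says that
$$(\sigma_1)_{x_1}=-(\sigma_2)_{x_2}$$
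in the sense of distributions. Thus both derivatives of $\sigma_1$ are locally integrable, that is, $\sigma_1\in W^{1,1}_{loc}(\Omega)$. Now apply Proposition \ref{oscillation} with $\nu=1$ and $m=p_1-1$.
\end{proof}

\section{Proof of Theorem \ref{Theorem2}}

\begin{proof}[Proof of Theorem \ref{Theorem2}]
By Proposition \ref{bounded} we have $\nabla u\in L^{p_2}_{loc}(\Omega)$. Hence the integral in the theorem is finite, and Lemma \ref{Caccioppoli} applies in both directions. It gives $V_i\in W^{1,2}_{loc}(\Omega)$ and
$$\iint_{B_R}|\nabla V_i|^2\dxy\leq\frac{C}{R^2}\iint_{B_{2R}}\big(|\nabla u|^{p_1}+|\nabla u|^{p_2}\big)\dxy,\qquad i=1,2.$$
Corollary \ref{logarithm} yields the continuity of $\nabla u$ and the estimate.
\end{proof}

\begin{rem}
Proposition \ref{bounded} is quantitative. For $B_{2R}\subset\subset\Omega$ put
$$E=\frac1{R^2}\iint_{B_{2R}}\big(|u_{x_1}|^{p_1}+|u_{x_2}|^{p_1}+|u_{x_2}|^{p_2}\big)\dxy ,$$
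which is finite by the definition of a solution. From \eqref{chain}, \eqref{energy} and H\"older's inequality we get $\iint_{B_R}|(\sigma_i)_{x_2}|\dxy\leq CRE^{1-1/p_i}$. Integrating \eqref{key}, with $\nu=1$ and $m=p_1-1$, over $R/2<\rho<R$, we find
$$\Big(\osc_{B_{R/2}}u_{x_1}\Big)^{p_1-1}\leq C\left(E^{1-\frac1{p_1}}+E^{1-\frac1{p_2}}\right).$$
\end{rem}

\end{document}
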